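\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Boundary Harnack for arbitrary slits]{Higher order boundary Harnack estimates for arbitrary slits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a boundary Harnack estimate of every order for solutions that vanish on an arbitrary closed subset of a hyperplane. The geometric hypothesis is the decay of a difference of torsional rigidities at a single point. For slits tangent to a smooth slit from one side, this hypothesis is also necessary. The known estimates for $C^{k,\alpha}$ edges follow, together with their extension to $C^{k,\mathrm{Dini}}$ edges.
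\end{abstract}
\maketitle

\section{Introduction}

In \cite{DS2} De Silva and Savin established a higher order boundary Harnack estimate in slit domains, and deduced that the regular part of the free boundary in the Signorini problem is smooth. In its simplest form their estimate is the following.

\begin{thm}\label{old}
Let $\cP\subset\R^n\times\{0\}$ be a slit whose edge $\Gamma$ is of class $C^{k,\alpha}$, with $k\ge1$ and $0<\alpha<1$. Let $u$ and $U>0$ be harmonic in $B_1\setminus\cP\subset\R^{n+1}$, even in the last variable, and zero on $\cP$.

Then at each $Z\in\Gamma\cap B_{1/2}$ the quotient $u/U$ agrees up to $O(|X-Z|^{k+\alpha})$ with a polynomial of degree $k$ in $x\in\R^n$ and the distance to $\Gamma$.
\end{thm}

Jhaveri and Neumayer \cite{JN} extended Theorem \ref{old} to the extension operator \cite{CS} of the fractional Laplacian $(-\Delta)^s$. Abatangelo and Ros-Oton \cite{AR} proved its analogue for stable operators, and Zhang \cite{Z} treated variable coefficients when $k=1$. In all these works the edge is a $C^{k,\alpha}$ surface near the point considered. For an arbitrary closed slit the quotient is known to be H\"older continuous with a small exponent (see \cite{BKK}, \cite{DS3}). For $C^1$ slits the growth of a single harmonic function was recently estimated in \cite{DHMT}. In ordinary domains, Dini type versions of the higher order estimate are given in \cite{JV}, \cite{DJV}.

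In this paper we remove all regularity assumptions on the slit, for every $s\in(0,1)$. We compare an arbitrary closed set $\cP$ with a smooth slit $\cP_0$ whose edge passes through the origin. Let $\delta(t)$ be the normalized difference between the torsional rigidities of $B_t\setminus(\cP\cap\cP_0)$ and $B_t\setminus(\cP\cup\cP_0)$. Our main estimate, Theorem \ref{main}, gives for every $\beta>1$
$$\delta(t)=O(t^{\beta-1})\quad\Longrightarrow\quad \frac uU\ \text{ is nontangentially }C^\beta\text{ at }0 .$$
It allows a right hand side and a general modulus, and it contains Theorem \ref{old}. The implication can be reversed when $\cP$ is tangent to $\cP_0$ and one of the two slits contains the other, see Theorem \ref{iff}.

It is natural to ask whether the expansion holds up to the slit when $\cP$ is pointwise $C^\beta$ at the origin in the usual sense. For $n\ge2$ the corresponding estimate is false. It becomes true with a logarithmic factor, and this factor is sharp, see Theorem \ref{log}.

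The proof does not use approximating polynomials in the rough domain. At each scale we replace $u$ and $U$ by solutions for the smooth slit, and we sum the differences of the resulting quotients, as in Wang's proof of the Schauder estimates \cite{W}. One derivative is gained because the error is proportional to the oscillation of $u/U$ and not to its size. The principle that higher vanishing improves pointwise boundary estimates appears in \cite{LZ}. The quantity $\delta$ is a local variant of the $\gamma$-distance of shape optimization, and our replacement lemma is modeled on the resolvent estimate in \cite{B}.

\medskip

{\bf Lipschitz edges.} For a Lipschitz edge, $\delta$ is comparable to an $L^1$ distance between graphs. The criterion then becomes purely geometric.

\begin{thm}\label{lip}
Let $\cP=\{x_n\le g(x')\}$ with $g$ Lipschitz, and let $p$ be smooth with $p(0)=0$ and $g-p=o(|x'|)$. Assume that $g-p$ does not change sign, and let $\beta>1$. All quotients $u/U$ are nontangentially $C^\beta$ at the origin, in the sense of Definition \ref{BH} with $\cP_0=\{x_n\le p\}$, if and only if
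$$\frac1{|B_t'|}\int_{B_t'}|g-p|\,dx'=O(t^\beta).$$
The ``if'' part needs no sign condition.
\end{thm}

We prove no converse for a single slit that crosses $\cP_0$. In that case the added and the removed parts might compensate each other, which $\delta$ does not detect. We also do not treat the variable coefficients of \cite{Z} or the general kernels of \cite{AR}.

Section 2 contains the notation and the precise statements. The main estimate is proved in Section 3, the estimates up to the slit in Section 4, and the converse in Section 5. Several technical lemmas are deferred to Section 6.

\section{Notation and statement of the results}

\subsection{Notation}

We write $X=(x,y)\in\R^n\times\R$ and $x=(x',x_n)$, and we let $e$ be the unit vector in the $y$ direction. Balls in $\R^{n+1}$ and $\R^{n-1}$ are denoted by $B_t$ and $B_t'$. Fix an integer $k\ge1$ and $s\in(0,1)$, and set
$$a=1-2s,\qquad Lu=|y|^{-a}\operatorname{div}(|y|^a\nabla u),\qquad d\mu=|y|^a\,dX,$$
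$$\av f_t=\frac1{\mu(B_t)}\int_{B_t}|f|\,d\mu .$$
Thus $L=\Delta$ when $s=1/2$. All solutions are even in $y$. Unless stated otherwise, $c$ and $C$ depend only on $n,s,k$.

A {\it slit} is any closed subset $\cP$ of $\{y=0\}$. In the description of a slit we omit the condition $y=0$. A {\it $\cP$-solution} of $Lu=F$ in a ball $B$ is a function $u\in H^1_{loc}(B,\mu)$ that vanishes quasi-everywhere on $\cP$ and solves the equation weakly in $B\setminus\cP$. This includes solutions that vanish continuously on $\cP$. When no equation is mentioned, it is $Lu=0$. We use freely the comparison principle, local boundedness, and the Harnack and weak Harnack inequalities for $L$ (see \cite{FKS}, \cite{HKM}).

The {\it model slit} is
$$\cP_0=\{x_n\le p(x')\},\qquad p\in C^\infty(\R^{n-1}),\quad p(0)=0,\quad \|\nabla p\|_{C^{k+3}}\le c_0,$$
with $c_0=c_0(n,k)$ small. Near the origin, any smooth slit has this form after a rotation and a dilation. Let $\Gamma_0$ be its edge, let $d(x)$ be the signed distance to $\Gamma_0$, negative on $\cP_0$, and put
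$$r=\sqrt{d^2+y^2},\qquad U_0=\Big(\frac{r+d}2\Big)^s.$$
A direct computation gives, for smooth $\phi=\phi(x,r)$,
\begin{equation}\label{M}
\begin{gathered}
L(U_0\phi)=\frac{U_0}r\,\cM\phi\quad\text{outside }\cP_0,\qquad\text{where}\\
\cM\phi=r(\Delta_x\phi+\phi_{rr})+2d\,\nabla d\cdot\nabla_x\phi_r+(2+d\Delta d)\phi_r+2s\nabla d\cdot\nabla_x\phi+s(\Delta d)\phi .
\end{gathered}
\end{equation}

By a polynomial we mean a polynomial in $(x,r)$, and $\|P\|$ is the largest absolute value of its coefficients. Let
$$\cC_\lambda=\{|x|<\lambda/8,\ \lambda/4<y<3\lambda/8\}\subset B_{\lambda/2}.$$
Since $|d|\le|x|$, the image of $\cC_\lambda$ under $X\mapsto(x,r)$ contains a box of size $c\lambda$. Hence, for polynomials of bounded degree,
\begin{equation}\label{equiv}
|P|\le M\text{ in }\cC_\lambda\quad\Longrightarrow\quad\text{the coefficients of degree $m$ are at most }CM\lambda^{-m}.
\end{equation}
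In particular $|P|\le CM$ in $\overline B_\lambda$. We write $\cC_\lambda(Z)=Z+\cC_\lambda$.

For a slit $\cQ$ let $\tau^t_\cQ\in H^1_0(B_t\setminus\cQ,\mu)$ solve $L\tau^t_\cQ=-1$, and extend it by zero. The torsional rigidity of $B_t\setminus\cQ$ is
$$T_t(\cQ)=\int\tau^t_\cQ\,d\mu=\max\Big\{\int(2\phi-|\nabla\phi|^2)\,d\mu:\ \phi\in H^1_0(B_t\setminus\cQ,\mu)\Big\}.$$

\begin{defn}
Let $D_t=\tau^t_{\cP\cap\cP_0}-\tau^t_{\cP\cup\cP_0}\ge0$. The {\it deviation} of $\cP$ from $\cP_0$ at scale $t$ is
$$\delta(t)=t^{-2}\av{D_t}_t=\frac{T_t(\cP\cap\cP_0)-T_t(\cP\cup\cP_0)}{t^2\mu(B_t)}.$$
\end{defn}

The deviation is bounded and invariant under dilations. The function $D_t$ solves $LD_t=0$ in $B_t\setminus(\cP\cup\cP_0)$, and it equals $\tau^t_{\cP\cap\cP_0}$ on $\cP\cup\cP_0$. By comparison,
\begin{equation}\label{mono}
D_t\le D_{t'}\quad\text{for }t\le t',\qquad\text{so that}\quad t^{n+3+a}\delta(t)\text{ is nondecreasing.}
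\end{equation}

The next lemma relates $\delta$ to the geometry of the slit. Its constants depend also on the Lipschitz constants of $h$ and $g$.

\begin{lem}\label{geo}
Let $t\le1$.

(a) If $\{x_n\le p-h\}\subset\cP\subset\{x_n\le p+h\}$ in $B_t$, with $h(x')\ge0$ Lipschitz, then
$\delta(t)\le Ct^{-n}\int_{B'_{2t}}h$. In particular $\delta(t)\le Ch/t$ if $h$ is constant.

(b) If $\cP=\{x_n\le g\}$ with $g$ Lipschitz and $g(0)=0$, then $\delta(t)\ge ct^{-n}\int_{B'_{ct}}|g-p|$.
\end{lem}

Finally, for $\kappa\in(0,1)$, we call $X\in\overline B_\lambda\setminus\cP$ {\it $\kappa$-regular at scale $\lambda$} if $B_{\kappa\lambda}(X)$ meets neither $\Gamma_0$ nor the symmetric difference $\cP\triangle\cP_0$. Points of $\overline B_\lambda$ with $|y|\ge\kappa\lambda$ are $\kappa$-regular for every slit $\cP$.

\subsection{Main results}

Let $\cP$ be any slit, and let $u$, $U$ be $\cP$-solutions in $B_1$ of
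\begin{equation}\label{eqs}
\begin{cases}
Lu=F,\qquad |u|\le1,\quad |F|\le|y|^{s-1},\\
LU=0,\qquad\ U\ge0,\quad\ U(e/2)=1.
\end{cases}
\end{equation}
Let $F_0=\frac{U_0}rR(x,r)$, where $R$ is a polynomial of degree at most $k$ with $\|R\|\le1$. We measure the data by a nondecreasing function $b$ such that
\begin{equation}\label{hyp}
\delta(t)\le\frac{b(t)}t,\qquad\qquad |F-F_0|\le\frac{b(t)}r\,|y|^{s-1}\quad\text{in }B_t .
\end{equation}

\begin{thm}[Boundary Harnack for arbitrary slits]\label{main}
Let $0<\lambda\le1/2$. Assume \eqref{eqs}, and assume \eqref{hyp} for all $t\in[\lambda,1]$. Set
$$E=C\exp\Big(C\int_\lambda^1\frac{b(t)}{t^2}\,dt\Big),\qquad \eta(\lambda)=\lambda^{k+1}\Big(1+\int_\lambda^1\frac{b(t)}{t^{k+2}}\,dt\Big).$$
Then
\begin{equation}\label{osc}
\osc_{B_\lambda\setminus\cP}\frac uU\le E\lambda .
\end{equation}
Moreover there is a polynomial $P_\lambda$ of degree $k$ with $\av{u-P_\lambda U}_\lambda\le E\eta(\lambda)\av U_\lambda$ and
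\begin{equation}\label{camp}
\Big|\frac uU-P_\lambda\Big|\le C_\kappa E\,\eta(\lambda)\qquad\text{at all points $\kappa$-regular at scale }\lambda .
\end{equation}
\end{thm}

For a nondecreasing function $\omega$ with $\int_0^1\omega(\sigma)\sigma^{-1}d\sigma<\infty$ we set
$$\omega^*(t)=t+\int_0^t\frac{\omega(\sigma)}\sigma\,d\sigma+t\int_t^1\frac{\omega(\sigma)}{\sigma^2}\,d\sigma .$$
This function is increasing and concave, and $\omega(t)\le2\omega^*(t)$ for $t\le1/2$. If $\omega=t^\alpha$ with $0<\alpha<1$, then $\omega^*\le C_\alpha t^\alpha$.

\begin{cor}\label{taylor}
Assume \eqref{eqs}, and assume \eqref{hyp} for all $t\le1$ with $b(t)=t^k\omega(t)$. There is a polynomial $P$ of degree $k$, $\|P\|\le C$, such that
$$\Big|\frac uU-P\Big|\le C_\kappa|X|^k\omega^*(|X|)$$
at every $X\in B_{1/2}$ that is $\kappa$-regular at scale $|X|$. The constants depend also on $\int_0^1\omega(\sigma)\sigma^{-1}d\sigma$.
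\end{cor}

To state the converse we need the following property.

\begin{defn}\label{BH}
Let $\beta>1$ and $k=\lfloor\beta\rfloor$. The slit $\cP$ satisfies $(BH_\beta)$ if, for all $\cP$-solutions $u$ and $U$ near the origin with $U\ge0$ and $U\not\equiv0$,
$$\inf_{\deg P\le k}\ \sup_{B_\lambda\cap\{|y|\ge\lambda/8\}}\Big|\frac uU-P\Big|=O(\lambda^\beta)\qquad\text{as }\lambda\to0 .$$
\end{defn}

For noninteger $\beta$ this says that $u/U$ has a nontangential Taylor expansion with remainder $O(|X|^\beta)$. For integer $\beta$ it is the corresponding Zygmund condition.

\begin{thm}[Characterization]\label{iff}
Let $\beta>1$.

(a) If $\delta(t)=O(t^{\beta-1})$, then $\cP$ satisfies $(BH_\beta)$.

(b) Assume that $\delta(t)\to0$ as $t\to0$, and that $\cP\subset\cP_0$ or $\cP\supset\cP_0$. If $\cP$ satisfies $(BH_\beta)$, then $\delta(t)=O(t^{\beta-1})$.

Consequently, for any slit with $\delta(t)\to0$, we have $\delta(t)=O(t^{\beta-1})$ if and only if both $\cP\cap\cP_0$ and $\cP\cup\cP_0$ satisfy $(BH_\beta)$.
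\end{thm}

Part (a) is Theorem \ref{main} with $b=Ct^\beta$. The last assertion holds because the deviation of $\cP$ is the sum of the deviations of $\cP\cap\cP_0$ and $\cP\cup\cP_0$. Theorem \ref{lip} follows from Theorem \ref{iff} and Lemma \ref{geo}. Some tangency assumption is needed in (b), since the empty slit satisfies $(BH_\beta)$ when $p=0$.

Our last two results give estimates at all points of the domain. For the first, let $\omega$ be a concave Dini modulus, and let $\Gamma$ be the graph of a function $g$ with
$$g(0)=0,\qquad \nabla g(0)=0,\qquad \|g\|_{C^{k,\omega}(B_1')}\le1.$$
Define $d_\Gamma,r_\Gamma,U_\Gamma$ like $d,r,U_0$, with $\Gamma$ in place of $\Gamma_0$. We write $\|f\|_{C^{k,\omega}_{xr}(K)}\le M$ if for each $Z\in K\subset\Gamma$ there is $P_Z$ of degree $k$, $\|P_Z\|\le M$, with
$$|f(X)-P_Z(x,r_\Gamma)|\le M|X-Z|^k\omega(|X-Z|)$$
for all $X$ with $|X-Z|\le1/4$ at which $f$ is defined.

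\begin{thm}[Dini edges]\label{dini}
Let $\cP=\{x_n\le g\}$, and assume \eqref{eqs} with $F=\frac{U_\Gamma}{r_\Gamma}f$ and $\|f\|_{C^{k-1,\omega}_{xr}(\Gamma\cap B_1)}\le1$. Then
$$\Big\|\frac uU\Big\|_{C^{k,\omega^*}_{xr}(\Gamma\cap B_{1/2})}\le C(n,s,k,\omega).$$
\end{thm}

For $\omega=t^\alpha$ and $s=1/2$ this is the main theorem of \cite{DS2}, where the index $k$ is shifted by one.

\begin{thm}[Pointwise $C^{k,\alpha}$ slits]\label{log}
Let $\beta=k+\alpha$ with $0<\alpha<1$, and let $\cP$ be a slit with
$$\{x_n\le p(x')-|x|^\beta\}\subset\cP\subset\{x_n\le p(x')+|x|^\beta\}\qquad\text{in }B_1 .$$
Assume \eqref{eqs}, and assume the second inequality in \eqref{hyp} with $b(t)=t^\beta$. Then, with $P$ as in Corollary \ref{taylor},
$$\Big|\frac uU-P\Big|\le C_\alpha|X|^\beta\log\frac{4|X|}{r+|X|^\beta}\qquad\text{in }B_{1/2}\setminus\cP .$$
If $n\ge2$, then for every small $t$ there are $\cP,u,U$ as above, with $p=0$ and $F=F_0=0$, such that
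$$\sup_{B_{2t}\setminus\cP}\Big|\frac uU-P\Big|\ge c_\alpha t^\beta\log\frac1t\qquad\text{for every polynomial $P$ of degree $k$.}$$
\end{thm}

\section{The case of an arbitrary slit}

Here we prove Theorem \ref{main} and Corollary \ref{taylor}. We need two lemmas, which are proved in Section 6. The first is a form of the zeroth order boundary Harnack inequality.

\begin{lem}\label{comp}
Let $\cQ$ be a slit, let $\rho<1$, and let $v$ be a $\cQ$-solution of $Lv=G$ in $B_1$ with $|G|\le M|y|^{s-1}$. The following hold in $B_\rho$, with $C$ depending also on $\rho$.

(a) $|v|\le C(\av v_1+M)$.

(b) If $H\in H^1_{loc}(B_1,\mu)$ is even and nonnegative, $LH\le0$ in $B_1\setminus\cQ$, and $H\ge1$ in $B_{1/8}(e/2)$, then $|v|\le C(\av v_1+M)H$.

(c) If $v\ge0$ and $G=0$, then $v\le Cv(e/2)$.
\end{lem}

By \eqref{M}, $|LU_0|\le C|y|^{s-1}$ outside $\cP_0$, and $U_0(20-r)$ is a supersolution in $B_{10}\setminus\cP_0$. So when $\cQ=\cP_0$, part (b) gives
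\begin{equation}\label{hopf}
|v|\le C(\av v_1+M)U_0\qquad\text{and}\qquad H\ge cU_0\qquad\text{in }B_\rho .
\end{equation}

The second lemma replaces one slit by another, with an error that is linear in the deviation.

\begin{lem}\label{rep}
Let $\cQ_1,\cQ_2$ be slits and $D=\tau^1_{\cQ_1\cap\cQ_2}-\tau^1_{\cQ_1\cup\cQ_2}$. Let $v$ be a $\cQ_1$-solution of $Lv=G$ in $B_1$, with $|v|\le1$ and $|G|,|G_0|\le|y|^{s-1}$. There is a $\cQ_2$-solution $\bar v$ of $L\bar v=G_0$ in $B_{1/2}$ such that
$$|\bar v|\le C,\qquad \av{v-\bar v}_{1/2}\le C\av D_1+C\av{G-G_0}_1 .$$
If $G=G_0$, then $|v-\bar v|\le CD$. If $G=G_0=0$ and $v\ge0$, then $\bar v\ge0$ and $\bar v(e/4)\ge cv(e/2)$.
\end{lem}

We also use the Schauder estimate for the smooth slit $\cP_0$. It is due to De Silva and Savin \cite{DS1} for $s=1/2$, and to Jhaveri and Neumayer \cite[Section 4]{JN} in general. The solutions in its statement are continuous by \eqref{hopf}.

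\begin{thm}\label{model}
Let $v$ be a $\cP_0$-solution of $Lv=\frac{U_0}r\phi(x,r)$ in $B_1$, with $|v|\le1$ and $\|\phi\|_{C^{k+2}}\le1$. There is a polynomial $Q$ of degree $k$, $\|Q\|\le C$, with $|v/U_0-Q|\le C|X|^{k+1}$ in $B_{1/2}$.
\end{thm}

Let $t_j=8^{-j}$ for $j\ge1$. Denote by $[f]_j$ the least $M$ for which there is a polynomial $Q$ of degree $k$, whose coefficients of degree $m$ are at most $Mt_j^{-m}$, such that
$$|f-Q|\le M(|X|/t_j)^{k+1}\qquad\text{in }B_{t_j/4}\setminus\cP_0.$$
This $Q$ is unique. For $m\le k$ we write $\pi_mf$ for its part of degree at most $m$, and we set $f(0)=\pi_0f$. We have $[f]_{j+1}\le[f]_j$ and $[fg]_j\le C[f]_j[g]_j$. Also $[1/f]_j\le C$ if $[f]_j\le C$ and $f\ge c$. By Lemma \ref{comp}(a), \eqref{hopf} and Theorem \ref{model}, a $\cP_0$-solution of $Lv=\frac{U_0}r\phi$ in $B_{t_j/2}$ satisfies
\begin{equation}\label{sch}
[v/U_0]_j\le C\big(t_j^{-s}\av v_{t_j/2}+t_j\|\phi\|_{C^{k+2}}\big).
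\end{equation}

Next we construct the approximating quotients. Let $\eps_j$ be numbers such that
\begin{equation}\label{epsj}
\delta(t_j)\le\eps_j,\qquad |F-F_0|\le\frac{\eps_jt_j}r|y|^{s-1}\ \text{ in }B_{t_j},\qquad \eps_{j+1}\le C\eps_j .
\end{equation}
Let $\theta=0$ if $F=F_0=0$, and $\theta=1$ otherwise. Since $|y|^{s-1}r^{-1}$ is $\mu$-integrable,
$$t_j^2\av{F-F_0}_{t_j}\le C\theta\eps_jt_j^{1+s}.$$

Set $N_j=t_j^{-s}U(t_je)$. By the Harnack inequality and Lemma \ref{comp}(c), $N_1$ is comparable to $1$, $N_{j+1}$ is comparable to $N_j$, and $U\le CN_jt_j^s$ in $B_{t_j}$. We apply Lemma \ref{rep} to $U$ in $B_{t_j}$, and then \eqref{sch} and \eqref{hopf}. This gives a $\cP_0$-solution $V_j$ in $B_{t_j/2}$ with
\begin{equation}\label{V}
\av{U-V_j}_{t_j/2}\le C\eps_jN_jt_j^s,\qquad [V_j/U_0]_j\le CN_j,\qquad V_j\ge cN_jU_0\ \text{ in }B_{t_j/4}.
\end{equation}

We define constants $c_j$ inductively, starting with $c_1=0$. Given $c_j$, define $K_j$ by
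$$K_jN_jt_j^{1+s}=\sup_{B_{t_j}}|u-c_jU|+\theta t_j^{1+s}.$$
Lemma \ref{rep}, applied to $u-c_jU$ in $B_{t_j}$, gives a $\cP_0$-solution $z_j$ of $Lz_j=F_0$ in $B_{t_j/2}$ with $|z_j|\le CK_jN_jt_j^{1+s}$. Set
$$w_j=c_j+\frac{z_j}{V_j},\qquad c_{j+1}=w_j(0).$$
Lemma \ref{rep}, \eqref{sch} and \eqref{V} give
\begin{equation}\label{z}
\av{u-c_jU-z_j}_{t_j/2}\le C\eps_jK_jN_jt_j^{1+s},\qquad [w_j-c_j]_j\le CK_jt_j .
\end{equation}
In particular $|c_{j+1}-c_j|\le CK_jt_j$, and therefore $K_{j+1}\le CK_j$. Also $K_1\le C$. Finally,
\begin{equation}\label{id}
u-w_jU=(u-c_jU-z_j)-(w_j-c_j)(U-V_j),
\end{equation}
so that
\begin{equation}\label{L1}
\av{u-w_jU}_{t_j/4}\le C\eps_jK_jN_jt_j^{1+s}.
\end{equation}

The extra derivative comes from the factor $t_j$ in \eqref{B} below.

\begin{lem}\label{step}
We have
\begin{gather}
[(V_{j+1}-V_j)/U_0]_{j+1}\le C\eps_jN_j,\label{A}\\
[w_{j+1}-w_j]_{j+1}\le C\eps_jK_jt_j,\label{B}\\
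K_{j+1}\le C\Big(t_j^{-1}\sup_{B_{t_j/4}}|w_j-w_j(0)|+\eps_jK_j+\frac\theta{N_j}\Big).\label{K}
\end{gather}
\end{lem}

\begin{proof}
The difference $V_{j+1}-V_j$ is a $\cP_0$-solution in $B_{t_{j+1}/2}$. By \eqref{V} its average there is at most $C\eps_jN_jt_j^s$, so \eqref{A} follows from \eqref{sch}.

The function $Y=z_{j+1}+(c_{j+1}-c_j)V_{j+1}-z_j$ is a $\cP_0$-solution of $LY=0$ in the same ball. Since
$$Y=(u-c_jU-z_j)-(u-c_{j+1}U-z_{j+1})-(c_{j+1}-c_j)(U-V_{j+1}),$$
its average is at most $C\eps_jK_jN_jt_j^{1+s}$. Hence $[Y/U_0]_{j+1}\le C\eps_jK_jN_jt_j$. Now
$$w_{j+1}-w_j=\frac{Y-(w_j-c_j)(V_{j+1}-V_j)}{V_{j+1}},$$
and \eqref{B} follows from \eqref{V}, \eqref{z} and \eqref{A}.

For \eqref{K} we write $u-c_{j+1}U=(u-w_jU)+(w_j-w_j(0))U$. We bound its average over $B_{t_j/4}=B_{2t_{j+1}}$ using \eqref{L1}, and apply Lemma \ref{comp}(a).
\end{proof}

If $[f]_i\le M$ and $0\le m\le k$, then $|f-\pi_mf|\le CM(|X|/t_i)^{m+1}$ in $B_{t_i/4}$. Writing $w_j$ and $V_j$ as telescoping sums, we obtain in $B_{t_j/4}$
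\begin{align}
|w_j-\pi_mw_j|&\le C|X|^{m+1}\Big(1+\sum_{i<j}\eps_iK_it_i^{-m}\Big),\label{telw}\\
|V_j/U_0-\pi_m(V_j/U_0)|&\le C|X|^{m+1}\Big(1+\sum_{i<j}\eps_iN_it_i^{-m-1}\Big).\label{telV}
\end{align}
The numbers $\nu_j=(V_j/U_0)(0)$ are comparable to $N_j$, and \eqref{A} gives $|\log\nu_{j+1}-\log\nu_j|\le C\eps_j$. Thus
\begin{equation}\label{N}
\big|\log(N_j/N_i)\big|\le C+C(\eps_i+\dots+\eps_{j-1}),\qquad i\le j.
\end{equation}

We also need a pointwise version of \eqref{L1}. Let $t_j/64<\lambda\le t_j/8$. We claim that
\begin{equation}\label{pt}
|u/U-w_j|\le C_\kappa\eps_jK_jt_j\qquad\text{at all points $X$ that are $\kappa$-regular at scale }\lambda .
\end{equation}
In $B_{\kappa\lambda/2}(X)$ the two slits coincide and $r\ge\kappa\lambda/2$. So $u-c_jU-z_j$ and $U-V_j$ vanish on $\cP$ in this ball, and outside $\cP$ they solve equations with right hand sides bounded by $C_\kappa\theta\eps_j|y|^{s-1}$ and $0$. If $|y|\ge\kappa\lambda/16$ we use interior estimates and the Harnack inequality. Otherwise we use Lemma \ref{comp}(b) in $B_{\kappa\lambda/4}((x,0))$, with $H$ a multiple of $U$. In both cases \eqref{V} and \eqref{z} give
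$$|u-c_jU-z_j|\le C_\kappa\eps_jK_jt_jU,\qquad |U-V_j|\le C_\kappa\eps_jU\qquad\text{at }X .$$
Now \eqref{pt} follows from \eqref{id}.

\begin{proof}[Proof of Theorem \ref{main}]
For $\lambda>1/64$ the theorem follows from Lemma \ref{comp}(b), with $P_\lambda=0$. Otherwise choose $J$ with $t_J/64<\lambda\le t_J/8$, and take $\eps_j=b(t_j)/t_j$ for $j\le J$. Then \eqref{epsj} holds, and since $b$ is nondecreasing,
$$\sum_{j\le J}\eps_jt_j^{-m}\le C\int_\lambda^1\frac{b(t)}{t^{m+2}}\,dt,\qquad 0\le m\le k.$$
From \eqref{K}, \eqref{N} and \eqref{telw} with $m=0$ we get
$$K_{j+1}\le C\exp\Big(C\sum_{i\le j}\eps_i\Big)+C\sum_{i\le j}\eps_iK_i .$$
The discrete Gronwall inequality gives $K_j\le E$ for $j\le J$. By Lemma \ref{comp}(b), $|u/U-c_J|\le CK_Jt_J$ in $B_{t_J/2}\setminus\cP$, which proves \eqref{osc}.

Let $P_\lambda=\pi_kw_J$. By \eqref{telw}, $|w_J-P_\lambda|\le CE\eta(\lambda)$ in $\overline B_\lambda$. Moreover $\eps_Jt_J\le C\eta(\lambda)$ and $\av U_\lambda\ge cN_Jt_J^s$. The remaining two estimates follow from \eqref{L1} and \eqref{pt}, after enlarging the constant in $E$.
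\end{proof}

\begin{proof}[Proof of Corollary \ref{taylor}]
Now $E$ is bounded independently of $\lambda$. By \eqref{camp}, $|P_\sigma-P_{\sigma/2}|\le C\eta(\sigma)$ in $\cC_\sigma$. Since $\sigma^{-k-1}\eta(\sigma)$ is nonincreasing,
$$\sum_{\sigma=\lambda,\lambda/2,\dots}\sigma^{-k}\eta(\sigma)\le2\int_0^\lambda\Big(1+\int_\sigma^1\frac{\omega(t)}{t^2}\,dt\Big)d\sigma=2\omega^*(\lambda).$$
By \eqref{equiv} the polynomials $P_\sigma$ converge to a polynomial $P$ with $\|P\|\le C$, and $|P-P_\lambda|\le C\lambda^k\omega^*(\lambda)$ in $\overline B_\lambda$. We conclude by taking $\lambda=|X|$ in \eqref{camp}.
\end{proof}

\section{Estimates up to the slit}

In this section we apply Theorem \ref{main} with varying centers.

\begin{proof}[Proof of Theorem \ref{dini}]
Constants may depend on $\omega$. Fix $Z\in\Gamma\cap B_{2/3}$, and let $\Gamma_0$ be the graph of the Taylor polynomial of $g$ of degree $k$ at $Z$. A translation, a rotation and a fixed dilation put us in the setting of Section 2. Let $b(t)=Ct^k\omega(t)$. In $B_t(Z)$ we have
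$$|d-d_\Gamma|+|r-r_\Gamma|\le b(t),$$
and Lemma \ref{geo}(a) gives the first inequality in \eqref{hyp}.

Let $R(x,r_\Gamma)$ be the tangent polynomial of $f$ at $Z$, and let $F_0=\frac{U_0}rR(x,r)$. As a function of $(d,y)$, the quotient $U_0/r$ has $d$-derivative $O(r^{s-2})$. Hence, where $r\ge2b(t)$,
$$|F-F_0|\le Cb(t)r^{s-2}+Cr^{s-1}\,\frac{b(t)}t\le C\frac{b(t)}r|y|^{s-1}\qquad\text{in }B_t(Z).$$
Where $r<2b(t)$ the same bound holds because $|F|+|F_0|\le C|y|^{s-1}$. So Corollary \ref{taylor} applies to constant multiples of $u$ and $U$.

In $B_t(Z)$, the set $\Gamma_0\cup(\cP\triangle\cP_0)$ lies within distance $b(t)=o(t)$ of $\Gamma$, and replacing $r$ by $r_\Gamma$ in a bounded polynomial costs $Cb(t)$. Therefore
\begin{equation}\label{cone}
\Big|\frac uU-P_Z(x,r_\Gamma)\Big|\le C|X-Z|^k\omega^*(|X-Z|)\qquad\text{if }\ |X-Z|\le\min(c,\,20r_\Gamma).
\end{equation}

Now let $Z\in\Gamma\cap B_{1/2}$, let $X\notin\cP$ be arbitrary, and set $t=|X-Z|$. By Lemma \ref{comp}(b) we may assume that $t$ is small. Let $Z'\in\Gamma$ be nearest to $X$, so $|Z-Z'|\le2t$. In $\cC_t(Z)$ the estimate \eqref{cone} holds for both $Z$ and $Z'$. By \eqref{equiv}, which is also valid for $r_\Gamma$, we get $|P_Z-P_{Z'}|\le Ct^k\omega^*(t)$ at $X$. Since \eqref{cone} for $Z'$ applies at $X$, the theorem follows.
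\end{proof}

\begin{proof}[Proof of Theorem \ref{log}]
Constants may depend on $\alpha$.

{\it Step 1: the estimate.} Corollary \ref{taylor} applies by Lemma \ref{geo}(a). Let $t=|X|$, which we may assume small, and let $Z\in\Gamma_0$ be nearest to $X$. Then $|Z|\le2t$. After a dilation by $2$, the hypotheses of Theorem \ref{main} hold with center $Z$ and $b(\sigma)=C(t+\sigma)^\beta$. For $t^\beta\le\lambda\le Ct$ we have $E\le C$ and $\eta(\lambda)\le Ct^\beta$. Let $P^Z_\lambda$ be the corresponding polynomials.

Set $\lambda_0=2(r+C_1t^\beta)$ with $r=r(X)$ and $C_1$ large. We claim that
$$|u/U-P^Z_{\lambda_0}|\le Ct^\beta\qquad\text{at }X.$$
If $r\ge C_1t^\beta$, then $X$ is $\frac18$-regular at scale $\lambda_0$ with respect to $Z$, and \eqref{camp} applies. Otherwise $\lambda_0\le Ct^\beta$, and by \eqref{osc} the quotient is within $Ct^\beta$ of a constant in $B_{\lambda_0}(Z)$. By \eqref{camp} in $\cC_{\lambda_0}(Z)$ and \eqref{equiv}, so is $P^Z_{\lambda_0}$. This proves the claim.

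Let $\lambda_i=2^i\lambda_0$, and let $I$ be the first index with $\lambda_I\ge t$. Comparing the polynomials in the sets $\cC_{\lambda_i}(Z)$ and using \eqref{equiv}, we find
$$|P^Z_{\lambda_{i+1}}-P^Z_{\lambda_i}|\le Ct^\beta\quad(i<I),\qquad |P^Z_{\lambda_I}-P|\le Ct^\beta\qquad\text{at }X.$$
Since $I+2\le C\log\frac{4t}{r+t^\beta}$, the estimate follows.

\smallskip

{\it Step 2: the example.} Let $p=0$ and $\eps=t^{\beta-1}$. We first work at unit scale, with
$$\cP=\cP_0\cup S,\qquad S=\{x'\in Q,\ 0\le x_n\le\eps\},\qquad Q=[0,1]\times[-1,1]^{n-2}.$$
Let $\Theta$ and $\Xi$ solve $L\Theta=L\Xi=0$ in $\R^{n+1}\setminus\cP$, tend to zero at infinity, and equal $U_0$ and $x_1U_0$ on $\cP$, respectively. These data vanish outside $S$. Then
$$U=U_0-\Theta,\qquad u=x_1U_0-\Xi$$
are $\cP$-solutions. By comparison, $0\le\Xi\le\Theta\le U_0-U_0(\cdot-\eps e_n)$. Hence $U\ge0$, and $\Theta\le C\eps U_0/r$ for $r\ge2\eps$. In particular
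\begin{equation}\label{ex1}
u/U=x_1+O(\eps)\qquad\text{in }\cC_1 .
\end{equation}

We now bound $\Xi$ from below. Fix a Lipschitz function $f(x')$ that vanishes outside $Q$, with $0\le f\le x_1$ in $Q$ and $f=x_1$ in $Q/2$. Let $\tilde f(x',r)$ be its Poisson extension to the half space $\{r>0\}\subset\R^n$. Then
$$\tilde f(0,r)\ge cr\log\frac1r\quad\text{for small }r,\qquad \tilde f\le f+Cr^{3/4}.$$
By \eqref{M}, $\cM(\tilde f/r)=\Delta_{x',r}\tilde f=0$, so $\Psi=U_0\tilde f/r\ge0$ solves $L\Psi=0$ outside $\cP_0$. It vanishes continuously on $\cP_0$, except possibly at the points of $\Gamma_0$ with $x'\in Q$. It is therefore a subsolution away from these points. Thus
$$\Psi_\eps(X)=s\int_0^\eps\Psi(X-\sigma e_n)\,d\sigma$$
is a subsolution outside $S$. It is continuous, because $\Psi\le Cr^{s-1}$, and it vanishes on $\cP_0$ and at infinity. On $S$,
$$\Psi_\eps=s\int_0^{x_n}\sigma^{s-1}\tilde f(x',\sigma)\,d\sigma\le(x_1+C\eps^{3/4})U_0 .$$
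By comparison, $\Psi_\eps\le\Xi+C\eps^{3/4}\Theta$. At the point $X_*=\sqrt\eps\,e$ we have $\Psi_\eps\ge c\eps\log(1/\eps)\,U_0$ and $\Theta\le C\sqrt\eps\,U_0$. Therefore
\begin{equation}\label{ex2}
\frac uU(X_*)=-\frac\Xi U(X_*)\le-c\,\eps\log\frac1\eps .
\end{equation}

If $|u/U-P|\le M$ in $B_1\setminus\cP$, then \eqref{ex1} and \eqref{equiv} give $|P-x_1|\le C(M+\eps)$ in $B_1$. By \eqref{ex2}, $M\ge c\eps\log(1/\eps)$. The required example consists of the slit $t(\cP+e_1)$ and of suitable constant multiples of $t^{1+s}u(X/t-e_1)$ and $t^sU(X/t-e_1)$.
\end{proof}

\section{One-sided slits}

In this section we prove Theorem \ref{iff}(b) by a blow-up argument. After a rotation we assume $\nabla p(0)=0$. We write $\cM_0$ for the operator \eqref{M} when $p=0$. The linear forms in $(x,r)$ that are annihilated by $\cM_0$ make up the $n$-dimensional space
$$\cW=\operatorname{span}\{x_1,\dots,x_{n-1},\,x_n-sr\}.$$
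The following two lemmas are proved in Section 6. The first reverses Lemma \ref{rep} for nested slits, and it is the only place where the one-sided hypothesis is used.

\begin{lem}\label{rev}
Let $\cQ\subset\cQ'$ be slits and $D=\tau^1_\cQ-\tau^1_{\cQ'}$.

(a) $\int_{|x|<1/2}D(x,y)\,dx\le C\av D_1$ for $0<|y|<1/2$.

(b) Let $v$ be a $\cQ$-solution and $v'\ge0$ a $\cQ'$-solution in $B_2$, with $v'(e)\ge1$. Then $\av D_1\le C\av{v-v'}_2$.
\end{lem}

\begin{lem}\label{alg}
Let $p=0$, and let $h(x,r)$ be smooth in an open subset of $\{r>|x_n|\}$. If $\cM_0h$ and all the functions $\cM_0(Wh)$, $W\in\cW$, are polynomials, then $h$ is locally a polynomial.
\end{lem}

Assume $(BH_\beta)$. Fix a $\cP$-solution $U\ge0$ in $B_1$ with $U(e/2)=1$, and set $\gamma=\frac12\min(1,\beta-1)$. Let $u$ be a $\cP$-solution, and let $P_\lambda$ approximate $u/U$ as in Definition \ref{BH}. Then $|P_\lambda-P_{\lambda/2}|\le C\lambda^\beta$ in $\cC_\lambda$. Summing by means of \eqref{equiv}, we find a constant $c(u)$ and a linear form $\ell(u)$ in $(x,r)$ such that
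\begin{equation}\label{lin}
P_\lambda=c(u)+\ell(u)+O(\lambda^{1+\gamma})\qquad\text{in }B_\lambda .
\end{equation}
Both depend linearly on $u$.

\smallskip

{\it Step 1: the forms $\ell(u)$ span a space of dimension at least $n$.} Let $\eps$ be small. After a dilation we may assume that $\delta(t)\le\eps$ for all $t\le1$, and that $\|\cM W\|_{C^{k+2}}\le\eps\|W\|$ in $B_1$ for $W\in\cW$. We apply Lemma \ref{rep}, with $\cQ_1=\cP_0$ and $\cQ_2=\cP$, to $U_0W$ for $W$ in a basis of $\cW$, and we extend by linearity. This gives $\cP$-solutions $u_W$ in $B_{1/2}$ with
$$|u_W|\le C\|W\|,\qquad \av{u_W-U_0W}_{1/2}\le C\eps\|W\|.$$
It suffices to show that $\ell(u_W)\ne0$ when $\|W\|=1$.

We run the construction of Section 3 for $u=u_W$, with $\theta=0$ and $\eps_j=\eps$. Let $\ell_j=\pi_1w_j-w_j(0)$. By \eqref{z} and \eqref{sch}, $[z_1/U_0-W]_1\le C\eps$, and hence $\|\ell_1\|\ge c$. Put
$$S_j=t_j+\eps\sum_{i\le j}K_i\,t_j/t_i .$$
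From \eqref{B}, \eqref{K}, \eqref{pt} and \eqref{telw} with $m=1$ we get
\begin{gather}
\|\ell_{j+1}-\ell_j\|\le C\eps K_j,\qquad K_{j+1}\le C(\|\ell_j\|+S_j),\label{rec}\\
|u/U-w_j(0)-\ell_j|\le Ct_jS_j\qquad\text{in }\cC_{t_j/8}.\label{rec2}
\end{gather}

We claim that, if $C_1$ is large and then $\eps$ is small,
$$K_j\le C_1\|\ell_j\|,\qquad \|\ell_{j+1}\|\ge8^{-\gamma/2}\|\ell_j\|\qquad\text{for all }j.$$
The first inequality holds for $j=1$, and by \eqref{rec} it implies the second one for the same $j$. If both hold up to the index $j$, then $\|\ell_j\|\ge ct_j^{\gamma/2}$ and
\begin{equation}\label{S}
S_j\le C(t_j^{1/2}+C_1\eps)\|\ell_j\|.
\end{equation}
Then \eqref{rec} gives $K_{j+1}\le C(1+C_1\eps)\|\ell_{j+1}\|\le C_1\|\ell_{j+1}\|$, which proves the claim.

By \eqref{rec2}, \eqref{S} and \eqref{equiv}, for large $j$ the oscillation of $u/U$ in $\cC_{t_j/8}$ is at least $ct_j\|\ell_j\|\ge ct_j^{1+\gamma/2}$. In view of \eqref{lin}, this is impossible if $\ell(u)=0$.

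\smallskip

{\it Step 2: the blow-up.} From now on constants may depend on $\cP$ and on the solutions. Take $\eps_j=\delta(t_j)$, which is allowed in \eqref{epsj} by \eqref{mono}. Suppose that the conclusion of the theorem fails. By \eqref{mono}, $\eps_jt_j^{1-\beta}$ is unbounded. So along a subsequence of indices $j$,
\begin{equation}\label{record}
t_j^{\beta-1}=o(\eps_j),\qquad \eps_i\le\eps_j(t_i/t_j)^{\beta-1}\quad\text{for }i\le j .
\end{equation}
Since $\eps_i\to0$, \eqref{N} gives $N_i\le CN_j(t_i/t_j)^{1/2}$ for $i\le j$. In particular $N_j\ge ct_j^{1/2}$. We use \eqref{telV} with $m=0$ and with $m=k$, and recall that $\beta<k+1$. In $B_{2t_j}$ we obtain
$$V_{j-1}/U_0=\nu_{j-1}(1+o(1)),\qquad |V_{j-1}/U_0-\pi_k(V_{j-1}/U_0)|\le C\eps_jN_j .$$

We now dilate so that $t_j$ becomes $1$, and divide $U$ by $\nu_{j-1}t_j^s$. We keep the names $U$, $U_0$, $d$, $r$, $\cM$, $D_t$, $\delta$ for the rescaled objects. The last two estimates and the pointwise bound in Lemma \ref{rep} give
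$$U=U_0Q_j+\eps_j\phi_j,\qquad |\phi_j|\le C(1+D_8/\eps_j)\qquad\text{in }B_2,$$
where the $Q_j$ are polynomials of degree $k$ with $Q_j\to1$. By \eqref{record}, $\av{D_8}_8\le C\eps_j$. So the $\phi_j$ are locally bounded in $B_2\setminus\{y=0\}$. By Lemma \ref{rev}(a), their $\mu$-integrals over $B_2\cap\{|y|<\sigma\}$ tend to zero with $\sigma$, uniformly in $j$.

We will use the following observation twice.

\smallskip

$(*)$ {\it Let $\Phi_j$ be polynomials of bounded degree and norm. If $\eps_j^{-1}L(U_0\Phi_j)$ is bounded in the sense of distributions in $\cC_1$, then a subsequence of $\eps_j^{-1}\cM\Phi_j$ converges uniformly in $B_2$ to a polynomial.}

\smallskip

Indeed, the rescaled $d$ differs from its Taylor polynomial of degree $k+1$ by $O(t_j^{k+1})=o(\eps_j)$ in $C^2(B_2)$. By \eqref{M}, $\eps_j^{-1}\cM\Phi_j=\Pi_j+o(1)$ for polynomials $\Pi_j$ of bounded degree. If $\|\Pi_j\|$ were unbounded, then after dividing by it we would find in the limit a nonzero polynomial that vanishes in $\cC_1$. This proves $(*)$.

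Since $LU=0$, we have $\eps_j^{-1}L(U_0Q_j)=-L\phi_j$. By $(*)$ and interior estimates, along a subsequence $\phi_j\to\phi$ locally uniformly in $B_2\setminus\{y=0\}$, and hence in $L^1(B_2,\mu)$. We write $\phi=U_0h$, with the flat $U_0$. Then
\begin{equation}\label{Pi}
\cM_0h=-\lim\eps_j^{-1}\cM Q_j\quad\text{is a polynomial.}
\end{equation}
In particular $h$ is analytic in $B_2\cap\{y>0\}$.

\smallskip

{\it Step 3: the limit is a polynomial.} Let $u$ be a $\cP$-solution. We subtract $c(u)U$ from $u$, and rescale so that the quotient is divided by $t_j$. By $(BH_\beta)$, \eqref{lin} and \eqref{record}, there are polynomials $P_j\to\ell(u)$ of degree $k$ with
$$|u-P_jU|\le Ct_j^{\beta-1}=o(\eps_j)\qquad\text{in }\cC_1 .$$
Since $Lu=0$, it follows that
$$\eps_j^{-1}L(U_0P_jQ_j)\longrightarrow-L(\ell(u)\phi)\qquad\text{as distributions in }\cC_1.$$
By $(*)$, $\cM_0(\ell(u)h)$ is a polynomial in $\cC_1$. Moreover $\cM(P_jQ_j)\to0$, so $\ell(u)\in\cW$. By Step 1 the forms $\ell(u)$ fill $\cW$. Lemma \ref{alg} and analyticity now show that $h$ is a polynomial in $B_2\cap\{y>0\}$.

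\smallskip

{\it Step 4: the contradiction.} Let $\bar Q_j=Q_j+\eps_jh$. By the $L^1$ convergence of $\phi_j$ and by \eqref{Pi},
$$\av{U-U_0\bar Q_j}_2=o(\eps_j),\qquad \cM\bar Q_j=o(\eps_j)\quad\text{uniformly in }B_2.$$
Let $V\ge0$ be the $\cP_0$-solution in $B_2$ with boundary values $U_0\bar Q_j$. Comparison with a multiple of $4-|y|^{1+s}$ gives $|V-U_0\bar Q_j|=o(\eps_j)$. Both $U$ and $V$ are nonnegative, and both are bounded below at $e$. We apply Lemma \ref{rev}(b) to them, in the order given by the inclusion between $\cP$ and $\cP_0$, and find
$$\eps_j=\delta(1)\le C\av{U-V}_2=o(\eps_j).$$
Since $\eps_j>0$, this is a contradiction, and Theorem \ref{iff} is proved. \qed

\section{Proofs of the technical lemmas}

We will use the identity
$$L|y|^{1+s}=(1-s^2)|y|^{s-1},$$
which holds weakly across $\{y=0\}$. It shows in particular that the right hand sides we consider belong to the dual of $H^1_0(B_1,\mu)$.

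\begin{proof}[Proof of Lemma \ref{comp}]
Since $v$ vanishes on $\cQ$, we have $L|v|\ge-M|y|^{s-1}$ in the whole ball. So $|v|+CM|y|^{1+s}$ is a subsolution, and (a) follows from local boundedness.

In case (c), Harnack chains give $v\le C|y|^{-C}v(e/2)$ in $B_{(1+\rho)/2}$. This bounds the integral of a small power of $v$, and local boundedness holds with any positive exponent.

For (b) we adapt a standard barrier from the thin obstacle problem (see \cite{ACS}). By (a) we may assume that $M\le1$ and $|v|\le1$ in $B_{(1+\rho)/2}$. Let $(x_0,y_0)\in B_\rho$ and $\sigma=(1-\rho)/4$, and set
$$\psi=2\sigma^{-2}|x-x_0|^2-C_1|y|^{1+s},$$
with $C_1$ so large that $L\psi\le-|y|^{s-1}$ in $B_1$. Choose $h\le\sigma$ with $C_1h^{1+s}\le1$. By the weak Harnack inequality, $C_2H\ge2$ in $B_{(1+\rho)/2}\cap\{|y|\ge h\}$. This settles the case $|y_0|\ge h$.

Otherwise consider the cylinder $\{|x-x_0|<\sigma,\ |y|<h\}$. We have $\psi\ge1$ on its side, $\psi\ge-1$ on its top and bottom, and $\psi\ge0$ on $\cQ$. Hence $|v|\le\psi+C_2H$ in the cylinder. We conclude since $\psi(x_0,y_0)\le0$.
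\end{proof}

\begin{proof}[Proof of Lemma \ref{rep}]
Write $\tau_1,\tau_2,\tau_\cap,\tau_\cup$ for the torsion functions in $B_1$ of $\cQ_1$, $\cQ_2$, their intersection and their union. Then $\tau_\cup\le\tau_i\le\tau_\cap$. Each of them is a supersolution outside its slit, and is bounded below in $B_{1/8}(e/2)$. We apply Lemma \ref{comp}(b) to $v$, and to $|y|^{2s}$ with the slit $\{y=0\}$. This gives
$$|v|\le C_1\tau_1,\qquad \tau_\cup\ge c|y|^{2s}\ge c|y|^{1+s}\qquad\text{in }B_{3/4}.$$
Let $\hat v=\max\{-C_1\tau_\cup,\min\{v,C_1\tau_\cup\}\}$. This function vanishes on both slits, and $|v-\hat v|\le C_1D$.

Suppose first that $G_0=G$. Let $\bar v$ be the $\cQ_2$-solution of $L\bar v=G$ in $B_{1/2}$ with boundary values $\hat v$. Comparison with $C_2\tau_2-C_3|y|^{1+s}$, for $C_3$ large and $C_2$ larger, gives $|\bar v|\le C\tau_2$. The functions $v-\bar v$ and $D$ both solve the homogeneous equation in $B_{1/2}\setminus(\cQ_1\cup\cQ_2)$. On $\p B_{1/2}$ we have $|v-\bar v|\le C_1D$. On $\cQ_1\cup\cQ_2$ we have $|v-\bar v|\le C\tau_\cap=CD$. Hence $|v-\bar v|\le CD$ in $B_{1/2}$.

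If $G=0$ and $v\ge0$, then $\hat v\ge0$, and $\hat v\ge cv(e/2)$ on $\p B_{1/2}\cap\{|y|\ge1/4\}$. This gives the last assertion of the lemma.

For general $G_0$ we add to $\bar v$ the solution $z\in H^1_0(B_{1/2}\setminus\cQ_2,\mu)$ of $Lz=G_0-G$. It satisfies $|z|\le C(1-|y|^{1+s})$. Let $\zeta$ in the same space solve $L\zeta=\operatorname{sign}z$. Then $|\zeta|\le C$, and
$$\int|z|\,d\mu=\int\zeta\,(G_0-G)\,d\mu\le C\av{G-G_0}_1 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{geo}]
By scaling we take $t=1$.

(a) Since $\delta\le C$, we may assume that $\int_{B_2'}h$ is small. Then $h\le1/10$ in $B'_{3/2}$. We multiply $h$ by a cutoff function that equals $1$ in $B_1'$ and is supported in $B'_{3/2}$. Let $\cP^\pm=\{x_n\le p\pm h\}$. By the monotonicity of $T_1$ with respect to the slit and the argument for \eqref{mono},
$$\delta(1)\le C\big(T_4(\cP^-)-T_4(\cP^+)\big).$$

Let $\varrho=|(x_n-p(x'),y)|$ and $S=\{\varrho<2h\}$. The maps $X\mapsto X\pm(h-\varrho/2)^+e_n$ are bi-Lipschitz, preserve $y$, equal the identity outside $S$, and send $\cP_0$ onto $\cP^\pm$. Changing variables,
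$$T_4(\cP^\pm)=\max\Big\{\int(2m\phi-A\nabla\phi\cdot\nabla\phi)\,d\mu:\ \phi\in H^1_0(B_4\setminus\cP_0,\mu)\Big\},$$
where $m$ is bounded, $A$ is uniformly elliptic, and $m=1$, $A=I$ outside $S$. Let $\tau=\tau^4_{\cP_0}$ and $\phi=\tau+\psi$. By the equation for $\tau$, the integral equals
$$T_4(\cP_0)-\int A\nabla\psi\cdot\nabla\psi\,d\mu+O\Big(\int_S\big(\tau+|\nabla\tau|^2+|\psi|+|\nabla\tau||\nabla\psi|\big)\,d\mu\Big).$$
The Poincar\'e and Young inequalities then give
$$|T_4(\cP^\pm)-T_4(\cP_0)|\le C\int_S(1+|\nabla\tau|^2)\,d\mu .$$

We have $\mu(S)\le C\int h^{2+a}\le C\int h$. By \eqref{hopf}, $\tau\le\tau^8_{\cP_0}\le C\varrho^s$ in $B_4$. For small $\sigma>0$ we use the Caccioppoli inequality with a cutoff that equals $1$ on $\{\varrho\le2(h+\sigma)\}$, vanishes on $\{\varrho\ge4(h+\sigma)\}$, and has gradient at most $C/(h+\sigma)$. It gives
$$\int_S|\nabla\tau|^2\,d\mu\le C\int_{B_4'}(h+\sigma)^{2s-2}(h+\sigma)^{2+a}\,dx'=C\int_{B_4'}(h+\sigma)\,dx'.$$
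Letting $\sigma\to0$ we obtain (a).

\smallskip

(b) Let $D=D_1$. The equations for the two torsion functions give $\int D\,d\mu=\int|\nabla D|^2d\mu$. Let $z'\in B_c'$ be a point with $h:=|g-p|(z')>0$, and let $Z=(z',p(z'),0)$. The set $B_{4h}(Z)\cap\{y=0\}$ contains two $n$-dimensional discs of radius $ch$. The first lies in $\cP\cap\cP_0$, and $D=0$ on it. The second lies between the two graphs, at distance at least $ch$ from $\cP\cap\cP_0$, and $D=\tau^1_{\cP\cap\cP_0}$ on it.

By \eqref{hopf}, $\tau^1_{\cP\cap\cP_0}\ge\tau^1_{\cP_0}\ge cU_0$ in $B_{1/2}$. So $\tau^1_{\cP\cap\cP_0}\ge ch^s$ at heights comparable to $h$ above the second disc. By the weak Harnack inequality the same bound holds on the disc. The trace inequality
$$\inf_{m\in\R}\int_{B_{4h}(Z)\cap\{y=0\}}|D-m|^2\,dx\le Ch^{2s}\int_{B_{4h}(Z)}|\nabla D|^2\,d\mu$$
now gives
$$\int_{B_{4h}(Z)}|\nabla D|^2\,d\mu\ge ch^n\ge c\int_{B'_{20h}(z')}|g-p|\,dx'.$$
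We conclude by applying the Vitali covering lemma to the balls $B'_{4h}(z')$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rev}]
(a) Let $\zeta(x)\ge0$ be a cutoff that equals $1$ for $|x|<1/2$ and is supported in $\{|x|<3/4\}$. Set $m(y)=\int\zeta D\,dx$ for $0<y\le1/2$. Then
$$(y^am')'=-y^a\int D\,\Delta\zeta\,dx,$$
and the right hand side has norm at most $C\av D_1$ in $L^1(0,1/2)$. By interior estimates, $|m|+|m'|\le C\av D_1$ at $y=1/2$. Hence $|m'|\le Cy^{-a}\av D_1$, and (a) follows because $a<1$.

(b) Choose $\rho\in(3/2,7/4)$ such that
$$\int_{\p B_\rho}|v-v'|\,|y|^a\le C\av{v-v'}_2 .$$
Let $\bar v$ be the $\cQ$-solution in $B_\rho$ with boundary values $v'$. Since $v'$ is a subsolution, $\bar v\ge v'$. Lemma \ref{comp}(b) in $B_{3/2}$ gives $\tau^1_\cQ\le\tau^{3/2}_\cQ\le C\bar v$ in $B_1$.

Now $D$ and $\bar v-v'\ge0$ solve the homogeneous equation in $B_1\setminus\cQ'$. On $\cQ'$ they equal $\tau^1_\cQ$ and $\bar v$, and $D=0$ on $\p B_1$. Therefore
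$$D\le C(\bar v-v')\le C|\bar v-v|+C|v-v'|\qquad\text{in }B_1 .$$
The function $|\bar v-v|$ is a subsolution in $B_\rho$ with boundary values $|v-v'|$. Its spherical means with respect to the weight $|y|^a$ are nondecreasing. So $\av{\bar v-v}_1\le C\av{v-v'}_2$, and (b) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{alg}]
We work in a box in the variables $x'$, $\xi=r+x_n$, $\zeta=r-x_n$. Set
$$\mathcal A=\xi\p_\xi^2+(1+s)\p_\xi,\qquad \mathcal B=\zeta\p_\zeta^2+(1-s)\p_\zeta,\qquad \mathcal T=(1-s)\xi\p_\xi-(1+s)\zeta\p_\zeta .$$
From \eqref{M} we compute
\begin{gather*}
\cM_0=2(\mathcal A+\mathcal B)+r\Delta_{x'},\\
\cM_0(x_ih)=x_i\cM_0h+2r\p_ih\quad(i<n),\\
\cM_0\big((x_n-sr)h\big)=(x_n-sr)\cM_0h+2\mathcal Th .
\end{gather*}
So $r\p_ih$ and $\mathcal Th$ are polynomials. Hence $r\Delta_{x'}h$ and $(\mathcal A+\mathcal B)h$ are polynomials as well. Since
$$(\mathcal A+\mathcal B)\mathcal T-\mathcal T(\mathcal A+\mathcal B)=(1-s)\mathcal A-(1+s)\mathcal B,$$
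it follows that $\mathcal Ah$ and $\mathcal Bh$ are separately polynomials.

We have $\mathcal A\xi^m=m(m+s)\xi^{m-1}$ and $\mathcal B\zeta^m=m(m-s)\zeta^{m-1}$. So both operators map the polynomials onto themselves, and their kernels are spanned by $1,\xi^{-s}$ and by $1,\zeta^s$. Solving first in $\xi$ and then in $\zeta$, we find that up to a polynomial
$$h=h_0+h_1\xi^{-s}+h_2\zeta^s+h_3\xi^{-s}\zeta^s,\qquad h_i=h_i(x').$$
The operator $\mathcal T$ multiplies the last three terms by the nonzero numbers $-s(1-s)$, $-s(1+s)$ and $-2s$. Since $\mathcal Th$ is a polynomial, $h_1=h_2=h_3=0$. Finally each $r\p_ih_0$ is a polynomial, and therefore so is $h_0$.
\end{proof}

\begin{thebibliography}{DHMT}

\bibitem[AR]{AR} N. Abatangelo, X. Ros-Oton, {\it Obstacle problems for integro-differential operators: higher regularity of free boundaries}, Adv. Math. 360 (2020); arXiv:1909.10339.

\bibitem[ACS]{ACS} I. Athanasopoulos, L. Caffarelli, S. Salsa, {\it The structure of the free boundary for lower dimensional obstacle problems}, Amer. J. Math. 130 (2008).

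\bibitem[BKK]{BKK} K. Bogdan, T. Kulczycki, M. Kwa\'snicki, {\it Estimates and structure of $\alpha$-harmonic functions}, Probab. Theory Related Fields 140 (2008).

\bibitem[B]{B} D. Bucur, {\it Minimization of the $k$-th eigenvalue of the Dirichlet Laplacian}, Arch. Ration. Mech. Anal. 206 (2012).

\bibitem[CS]{CS} L. Caffarelli, L. Silvestre, {\it An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations 32 (2007).

\bibitem[DS1]{DS1} D. De Silva, O. Savin, {\it $C^\infty$ regularity of certain thin free boundaries}, Indiana Univ. Math. J. 64 (2015); arXiv:1402.1098.

\bibitem[DS2]{DS2} D. De Silva, O. Savin, {\it Boundary Harnack estimates in slit domains and applications to thin free boundary problems}, Rev. Mat. Iberoam. 32 (2016); arXiv:1406.6039.

\bibitem[DS3]{DS3} D. De Silva, O. Savin, {\it A short proof of boundary Harnack inequality}, arXiv:1909.00062.

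\bibitem[DHMT]{DHMT} J. Domingo-Pasarin, P. Hidalgo-Palencia, A. Mart\'inez, C. Torres-Latorre, {\it Boundary regularity of harmonic functions in $C^1$ slit domains}, arXiv:2609.15923.

\bibitem[DJV]{DJV} H. Dong, S. Jeon, S. Vita, {\it Schauder type estimates for degenerate or singular elliptic equations with DMO coefficients}, Calc. Var. Partial Differential Equations 63 (2024).

\bibitem[FKS]{FKS} E. Fabes, C. Kenig, R. Serapioni, {\it The local regularity of solutions of degenerate elliptic equations}, Comm. Partial Differential Equations 7 (1982).

\bibitem[HKM]{HKM} J. Heinonen, T. Kilpel\"ainen, O. Martio, {\it Nonlinear potential theory of degenerate elliptic equations}, Oxford University Press, 1993.

\bibitem[JV]{JV} S. Jeon, S. Vita, {\it Higher order boundary Harnack principles in Dini type domains}, arXiv:2305.05535.

\bibitem[JN]{JN} Y. Jhaveri, R. Neumayer, {\it Higher regularity of the free boundary in the obstacle problem for the fractional Laplacian}, Adv. Math. 311 (2017); arXiv:1606.01222.

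\bibitem[LZ]{LZ} Y. Lian, K. Zhang, {\it Boundary pointwise regularity and applications to the regularity of free boundaries}, Calc. Var. Partial Differential Equations 62 (2023).

\bibitem[W]{W} X.-J. Wang, {\it Schauder estimates for elliptic and parabolic equations}, Chinese Ann. Math. Ser. B 27 (2006).

\bibitem[Z]{Z} C. Zhang, {\it The $C^{1,\alpha}$ boundary Harnack principle in a slit domain and its application to the Signorini problem}, arXiv:2307.12466.

\end{thebibliography}

\end{document}
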